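\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RD}{\mathbf{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}

\title{Tilting bundles on threefold Mori fibre spaces}
\author{Claude}
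\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth projective variety with a tilting object has no odd cohomology. Bakhtary proved the converse for Fano threefolds and conjectured it for all rational threefolds. We prove that a smooth del Pezzo fibration with $b_3=0$ has a full strong exceptional collection of vector bundles, with no restriction on its singular fibres. We also construct a tilting bundle on every standard conic bundle with $b_3=0$ over a rational surface $S$ whose discriminant satisfies Shokurov's condition $\vert 2K_S+\Delta\vert=\emptyset$. It follows that the conjecture holds for all smooth Mori fibre spaces with $b_2\leq 10$, and that for the remaining smooth Mori fibre spaces it is implied by Shokurov's conjectural criterion for rationality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A tilting bundle $T$ on a smooth projective variety $X$ determines an equivalence
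\[
\RD\!\Hom(T,-)\colon D^b(\operatorname{coh}X)\longrightarrow D^b(\operatorname{mod}\operatorname{End}(T))
\]
with the derived category of a finite-dimensional algebra. The first example is Beilinson's bundle on projective space. Buchweitz--Hille~\cite[Theorem~5.1]{BH} showed that a tilting object can exist only if $h^{p,q}(X)=0$ for $p\neq q$, so the only curve that has one is $\PP^1$. In dimension two, Hille--Perling~\cite{HP} constructed a tilting bundle on every rational surface.

For a rational threefold, the Hodge-theoretic condition says that the third Betti number is zero. Building on the exceptional collections of Ciolli~\cite{Ciolli}, Bakhtary~\cite[Theorem~1.2]{Bakhtary} proved that every smooth Fano threefold with $b_3=0$ has a tilting bundle, and proposed the following.

\begin{conjecture}[{\cite[Conjecture~8.3]{Bakhtary}}]
\label{conj:main}
Every smooth projective rational threefold with $b_3=0$ has a tilting bundle.
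\end{conjecture}

Tilting bundles persist when one blows up a point or a smooth rational curve \cite[Theorem~1.1]{Bakhtary}, so the basic cases are the outputs of the minimal model program. The smooth ones are of three kinds: Fano threefolds, del Pezzo fibrations and conic bundles. The first kind is bounded and can be treated using the classification. This paper treats the other two.

\subsection{Main results}
By a \emph{Mori fibre space} we mean the contraction $f\colon X\to S$ of a $K_X$-negative extremal ray on a smooth complex projective threefold, with $\dim S\leq 2$. It is a \emph{del Pezzo fibration} if $\dim S=1$ and a \emph{standard conic bundle} if $\dim S=2$. In the latter case we write $\Delta\subset S$ for the discriminant curve.

\begin{theorem}
\label{thm:main}
Let $f\colon X\to S$ be a Mori fibre space with $X$ rationally connected. If $f$ is a conic bundle, assume either that $\vert 2K_S+\Delta\vert=\emptyset$ or that $-K_S$ is big. The following are equivalent:
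\begin{enumerate}
\item[\one] $X$ has a tilting bundle;
\item[\two] $X$ has a tilting object;
\item[\three] $b_3(X)=0$.
\end{enumerate}
\end{theorem}

The case $\dim S=0$ is Bakhtary's theorem. For a conic bundle, $-K_S$ is big whenever $b_2(X)\leq 10$, because then $K_S^2>0$. Shokurov~\cite{Shokurov} conjectured that $\vert 2K_S+\Delta\vert$ is empty whenever $X$ is rational; see Prokhorov~\cite{Prokhorov} for a survey.

\begin{corollary}
\label{cor:conjecture}
Conjecture~\ref{conj:main} holds for every threefold obtained by blow-ups along smooth centres from a Mori fibre space with $b_2\leq 10$. If Shokurov's conjecture holds, the bound on $b_2$ can be removed.
\end{corollary}

For del Pezzo fibrations we prove more. The degree $d$ of such a fibration is that of its general fibre, and the behaviour changes between $d=4$ and $d=5$.

\begin{theorem}
\label{thm:dP}
Let $f\colon X\to C$ be a del Pezzo fibration of degree $d$.
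\begin{enumerate}
\item[\one] If $d\geq 5$, the derived category of $X$ has a semiorthogonal decomposition into the derived categories of three smooth curves, and this decomposition is strong in the sense of Definition~\ref{def:strong}.
\item[\two] If $d\leq 4$, then $b_3(X)\neq 0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:dP}
A del Pezzo fibration has a full exceptional collection if and only if $b_3=0$. In this case it is rational, and it has a full strong exceptional collection of vector bundles.
\end{corollary}

On a smooth fibre, the decomposition in Theorem~\ref{thm:dP}\one\ is a three-block collection of Karpov--Nogin~\cite{KN}. Semiorthogonal decompositions in families were constructed by Kuznetsov~\cite{KuzQuadric,KuzSextic} for $d=8,6$ and by Xie~\cite{Xie} for $d=5$, in the last two cases for fibres with Du Val singularities. However, a smooth threefold can have non-normal fibres \cite{Fukuoka}. Our proof does not analyse the singular fibres. We blow up a section and flop to obtain the blow-up of a quadric bundle or a $\PP^2$-bundle; this link is well known, see \cite{Fukuoka} for $d=6$. The main point is that, after two mutations, all of the bundles involved have degrees $0$ and $1$ on the flopped curves, so they remain bundles under the flop equivalence. Part \two\ is a congruence for the Euler characteristic.

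For conic bundles we work with the even Clifford algebra, which is a maximal order on $S$. Our hypotheses allow us to contract $S$ to a minimal surface on which the order ramifies along an anticanonical curve. We construct a tilting bundle there and lift it one blow-up at a time. The lifting step adapts the constructions of \cite{HP,Bakhtary} to blow-ups of orders (compare Van den Bergh~\cite{VdBBlowup}), while our treatment of ruled surfaces follows the idea of Chan--Nyman~\cite{CN} of using moduli of modules on the fibres.

\subsection{Future directions}
We do not prove Conjecture~\ref{conj:main} in full. A minimal model program can pass through flips and end with a singular Mori fibre space, and our results say nothing in that situation. In particular, they do not cover all toric threefolds.

Among smooth Mori fibre spaces, the cases left open are the conic bundles with $b_3=0$ and $\vert 2K_S+\Delta\vert\neq\emptyset$. These exist: one can take $\Delta$ to be a smooth fibre of a Halphen pencil of index at least two. Shokurov's conjecture predicts that they are irrational, and this special case of his conjecture is all that Corollary~\ref{cor:conjecture} requires.

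\section{Preliminaries}
This section collects the results on derived categories and threefolds that we use later. We work over $\CC$, and a threefold is smooth, connected and projective. We write $D(X)$ for the bounded derived category of coherent sheaves.

\subsection{Tilting objects and odd cohomology}
An object $T$ is \emph{tilting} if it generates the category under shifts, cones and summands, and $\Hom(T,T[k])=0$ for $k\neq 0$. In a semiorthogonal decomposition $\langle\mathcal{A},\mathcal{B}\rangle$ there are no morphisms from $\mathcal{B}$ to $\mathcal{A}$. If $\mathbb{S}$ is the Serre functor, then
\begin{equation}
\label{eqn:rotate}
\langle\mathcal{A},\mathcal{B}\rangle=\langle\mathbb{S}\mathcal{B},\mathcal{A}\rangle=\langle\mathcal{B},\mathbb{S}^{-1}\mathcal{A}\rangle.
\end{equation}

\begin{lemma}
\label{lem:odd}
Let $X$ be a threefold.
\begin{enumerate}
\item[\one] If $X$ has a tilting object or a full exceptional collection, then $b_3(X)=0$.
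\item[\two] If $b_3(X)=0$ and $D(Z)\to D(X)$ is fully faithful for a smooth projective curve $Z$, then every component of $Z$ is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \one\ follows from \cite[Theorem~5.1]{BH} and from additivity of Hochschild homology. For \two, the hard Lefschetz theorem shows that all odd cohomology of $X$ vanishes. A fully faithful functor is a Fourier--Mukai transform, and it induces an injection on cohomology that preserves parity.
\end{proof}

\subsection{Extremal contractions}
We need the following part of Mori's classification \cite[Theorems~3.3 and~3.5]{Mori}. For the anticanonical rings of possibly non-normal fibres, see Reid~\cite{Reid}.

\begin{theorem}[Mori]
\label{thm:Mori}
Let $\sigma$ be the contraction of a $K$-negative extremal ray on a threefold.
\begin{enumerate}
\item[\one] If $\sigma$ is birational, it contracts a divisor. If the image of this divisor is a curve, then $\sigma$ is the blow-up of a smooth curve in a smooth threefold.
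\item[\two] If $\sigma$ is a del Pezzo fibration of degree $d$, its fibres are integral and $d\neq 7$. It is a $\PP^2$-bundle for $d=9$ and a bundle of quadric surfaces for $d=8$.
\end{enumerate}
In case \two, $-K$ is relatively very ample for $d\geq 3$. For $d=4,3,2,1$, the anticanonical ring presents each fibre as a complete intersection of type
\[
(2,2)\subset\PP^4,\qquad (3)\subset\PP^3,\qquad (4)\subset\PP(1,1,1,2),\qquad (6)\subset\PP(1,1,2,3)
\]
respectively, contained in the smooth locus of the ambient space.
\end{theorem}

\subsection{Strong decompositions}
Let $f\colon Y\to C$ be a morphism from a smooth projective variety onto a smooth curve, and let $L$ be an ample line bundle on $C$. We also write $L$ for its pullbacks. Let $\mathcal{D}$ be either $D(Y)$ or the derived category $D(Y,\BB)$ of modules over an order $\BB$ on $Y$. In the second case, a \emph{bundle} means a locally projective $\BB$-module.

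\begin{definition}
\label{def:strong}
Let $Z$ be a smooth projective curve, possibly disconnected, that is finite over $C$. A \emph{block} is a fully faithful functor $\Phi\colon D(Z)\to\mathcal{D}$ that commutes with $-\otimes L$ and takes bundles to bundles. A semiorthogonal decomposition $\mathcal{D}=\langle\Phi_1,\dots,\Phi_r\rangle$ into the images of blocks is \emph{strong} if, for $i<j$ and for all bundles $V, W$,
\[
\Ext^{>0}(\Phi_iV,\Phi_jW\otimes L^n)=0\quad\text{for }n\gg 0.
\]
\end{definition}

The last condition says that $\mathcal{H}om(\Phi_iV,\Phi_jW)$ has no higher direct images on $C$. For a bundle $V$ on $Y$, we write $[V]$ for the functor $V\otimes f^*(-)\colon D(C)\to D(Y)$.

\begin{lemma}
\label{lem:strong}
If $\mathcal{D}$ has a strong decomposition in which every component of every curve $Z_i$ is rational, then $\mathcal{D}$ has a full strong exceptional collection of bundles.
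\end{lemma}
\begin{proof}
Take the images under $\Phi_i$ of $\OO$ and $\OO(1)$ on each component of $Z_i$, and twist them by $L^{in}$ for $n\gg 0$.
\end{proof}

\subsection{Flops of lines}
We call a bundle on $\PP^1$ \emph{balanced} if it is a sum of copies of $\OO$ and $\OO(1)$.

\begin{proposition}[Koll\'ar, Van den Bergh]
\label{prop:flop}
Let $\varphi\colon Y\to\overline{Y}$ be a small crepant contraction of a threefold onto a normal projective variety. Suppose that each positive-dimensional scheme-theoretic fibre $\ell$ is isomorphic to $\PP^1$, and that a divisor $E$ satisfies $E\cdot\ell=1$ for all such $\ell$. Then:
\begin{enumerate}
\item[\one] the flop $Y^+\to\overline{Y}$ is smooth and projective, and its positive-dimensional fibres $\ell^+$ are isomorphic to $\PP^1$, with $E^+\cdot\ell^+=-1$ for the strict transform $E^+$; and
\item[\two] there is an equivalence $\Psi\colon D(Y^+)\to D(Y)$, linear over $\overline{Y}$ and equal to the identity away from the contracted curves, such that $\Psi(V)$ is a bundle whenever $V$ is a bundle that is balanced on every $\ell^+$.
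\end{enumerate}
\end{proposition}
\begin{proof}
Over a complete local ring of $\overline{Y}$, the flop is the composition of $\varphi$ with an involution that acts by $-1$ on the class group \cite[Theorem~2.4]{Kollar}. This gives \one. Take $\Psi$ to be the equivalence of \cite[Theorem~C]{VdBFlops}. It is local over $\overline{Y}$ and takes ${}^{-1}\!\operatorname{Per}(Y^+/\overline{Y})$ to ${}^{0}\!\operatorname{Per}(Y/\overline{Y})$. By \cite[Proposition~3.2.6]{VdBFlops}, the locally projective objects of the second category are bundles, and those of the first are the relatively globally generated bundles whose duals have no first direct image.

Let $I$ be the ideal of $\ell^+$. It is generated by functions from $\overline{Y}$, so each $I^k/I^{k+1}$ is globally generated. If $V\vert_{\ell^+}$ is balanced, then $H^1$ vanishes for both $V\otimes I^k/I^{k+1}$ and $V^\vee\otimes I^k/I^{k+1}$. The theorem on formal functions now shows that $V$ is locally projective in ${}^{-1}\!\operatorname{Per}(Y^+/\overline{Y})$.
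\end{proof}

\section{Del Pezzo fibrations of degree at least five}
Here we construct the strong decompositions of Theorem~\ref{thm:dP}\one. We begin with degrees eight and nine, and then reduce degrees six and five to these.

\subsection{Quadric bundles and plane bundles}

\begin{lemma}
\label{lem:89}
Let $g\colon Q\to C$ be a del Pezzo fibration of degree $8$ or $9$, with relative hyperplane class $H$. There is a strong decomposition
\[
D(Q)=\big\langle[\OO],\Sigma,[\OO(H)]\big\rangle
\]
such that, for every bundle $V$, both $\cS=\Sigma(V)$ and $\cS^\vee(H)$ are relatively globally generated and have no higher direct images on $C$.
\end{lemma}
\begin{proof}
In degree $9$, take $\Sigma=[T_{Q/C}(-H)]$ and use the Euler sequence.

In degree $8$, the fibres have corank at most one and $Q$ is smooth, so the discriminant is reduced. The even Clifford algebra $\BB$ is therefore the pushforward of an Azumaya algebra on a smooth double cover $Z\to C$ \cite[Proposition~3.13]{KuzQuadric}, and $D(C,\BB)\cong D(Z)$ by Tsen's theorem. Kuznetsov~\cite[Section~4]{KuzQuadric} gives a decomposition $D(Q)=\langle\Phi,[\OO],[\OO(H)]\rangle$ with $\Phi=\mathcal{E}\otimes_{\BB}g^*(-)$. Here $\mathcal{E}$ is a bundle that has, locally over $C$, a resolution
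\begin{equation}
\label{eqn:spinor}
0\longrightarrow\OO(-2)^{\oplus N}\longrightarrow\OO(-1)^{\oplus N}\longrightarrow\mathcal{E}\longrightarrow 0
\end{equation}
on the ambient projective bundle. Dualising shows that $\mathcal{E}^\vee(-H)$ has a resolution of the same shape. Move the last block to the front by \eqref{eqn:rotate}, twist by $H$ and put $\Sigma=\OO(H)\otimes\Phi$. Locally over $C$, each $\Sigma(V)$ is a summand of a sum of copies of $\mathcal{E}(H)$, so the two resolutions give the stated properties. These properties imply that the decomposition is strong.
\end{proof}

\subsection{The link defined by a section}
Let $f\colon X\to C$ have degree $d\in\{5,6\}$. The generic fibre has a rational point \cite[Theorem~IV.6.8]{KollarBook}, so it is rational over $\CC(C)$ \cite[Theorem~29.4]{Manin}. We may therefore choose a section of $f$ that meets no line of the geometric generic fibre. Since $X$ is smooth, the section lies in the smooth locus of $f$. Let $\pi\colon Y\to X$ be its blow-up, with exceptional divisor $E$.

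\begin{proposition}
\label{prop:link}
There is a map $Y\dashrightarrow Y^+$ over $C$, which is either an isomorphism or a flop as in Proposition~\ref{prop:flop}, and a morphism $\sigma\colon Y^+\to Q$ over $C$, such that:
\begin{enumerate}
\item[\one] $Q\to C$ is a del Pezzo fibration, of degree $8$ if $d=6$ and of degree $9$ if $d=5$;
\item[\two] $\sigma$ is the blow-up of a smooth curve $T\subset Q$ that is finite over $C$; and
\item[\three] $H=-K_{Y^+}-E^+$ is the pullback of a relative hyperplane class on $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Embed $X$ in a $\PP^d$-bundle by $-K_X$. Projection from the section is a morphism on $Y$ defined by $-K_Y$; let $\varphi\colon Y\to\overline{Y}$ be its Stein factorisation. Every scheme-theoretic fibre of $\varphi$ is a subscheme of a line through the section. Thus a positive-dimensional fibre $\ell$ is such a line, and $E\cdot\ell=1$. There are no such lines in the generic fibre of $Y\to C$. Each closed fibre is an integral surface on which $(-K_Y)^2=d-1>0$, so it is not contracted. Hence $\varphi$ is small. Let $Y^+$ be the flop, or put $Y^+=Y$ if $\varphi$ is an isomorphism.

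Let $\sigma\colon Y^+\to Q$ contract a $K$-negative extremal ray over $C$. If $Y^+=Y$ then both rays are $K$-negative, and we choose $\sigma\neq\pi$. The fibres of $Y^+\to C$ are irreducible, so by Theorem~\ref{thm:Mori}\one\ the morphism $\sigma$ is not an isomorphism on the generic fibre $Y_\eta$. For the same reason $N^1(Y^+/C)=N^1(Y_\eta)$, and this space has dimension two. A nef divisor defining $\sigma$ therefore spans a boundary ray of the nef cone of $Y_\eta$.

One boundary ray is spanned by $-K+E$, which defines the blow-down of $E$. The other is spanned by $-K-E$. Indeed, on the geometric generic fibre this class is nef and contracts the strict transforms of the conics through the chosen point. For $d=6$ there are three of these and the image is a quadric, while for $d=5$ there are five and the image is $\PP^2$. In both cases $-K-E$ is the pullback of the hyperplane class.

The first ray cannot define $\sigma$: if $Y^+=Y$ this is our choice, and otherwise $(-K+E^+)\cdot\ell^+=-1$. Thus $\sigma$ is defined by the second ray, so it contracts a divisor onto a curve dominating $C$. The result follows from Theorem~\ref{thm:Mori}\one.
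\end{proof}

\subsection{Mutating to balanced bundles}
Let $h\colon Y^+\to C$, $g\colon Q\to C$ and $t\colon T\to C$ be the structure morphisms. Write $j\colon R\to Y^+$ for the exceptional divisor of $\sigma$ and $p\colon R\to T$ for its ruling. Orlov's blow-up formula \cite{Orlov} and Lemma~\ref{lem:89} give
\[
D(Y^+)=\big\langle\Theta,[\OO],\Sigma,[\OO(H)]\big\rangle,\qquad\Theta(F)=j_*p^*F\otimes\OO(R),
\]
where we omit $\sigma^*$ from the notation. Move the last block to the front by \eqref{eqn:rotate}, noting that $H+K_{Y^+}=-E^+$. Then mutate $\Theta$ to the right through $[\OO]$, and call the result $\Gamma$. We obtain
\begin{equation}
\label{eqn:mutated}
D(Y^+)=\big\langle[\OO(-E^+)],[\OO],\Gamma,\Sigma\big\rangle.
\end{equation}
Let $F$ be a bundle on $T$ and put $\cG=\Gamma(F)$. The derived dual of $\Theta(F)$ is $j_*p^*F^\vee[-1]$, and duality turns the right mutation into a left mutation. Since $t$ is finite, the evaluation map onto $j_*p^*F^\vee$ is surjective, so we have an exact sequence
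\begin{equation}
\label{eqn:G}
0\longrightarrow\cG^\vee\longrightarrow h^*t_*F^\vee\longrightarrow j_*p^*F^\vee\longrightarrow 0.
\end{equation}
The last term has projective dimension one. Therefore $\cG$ is a bundle and $\Gamma$ is a block.

\begin{lemma}
\label{lem:balanced}
The bundles $\OO(-E^+)$, $\OO$, $\cG=\Gamma(F)$ and $\cS=\Sigma(V)$ are balanced on every flopped curve $\ell^+$.
\end{lemma}
\begin{proof}
The first two have degrees $1$ and $0$. Since $H\cdot\ell^+=1$, the morphism $\sigma$ maps $\ell^+$ isomorphically onto a line $\lambda$ in the fibre of $Q$ over some $c\in C$. Both $\cS$ and $\cS^\vee(H)$ are globally generated on $\lambda$, so $\cS$ is balanced.

The curve $\ell^+$ is not contained in $R$, because $T$ is finite over $C$. Thus \eqref{eqn:G} restricts to an exact sequence
\[
0\longrightarrow\cG^\vee\vert_{\ell^+}\longrightarrow H^0(T_c,F^\vee)\otimes\OO_{\lambda}\longrightarrow F^\vee\vert_{T\cap\lambda}\longrightarrow 0,
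\]
where $T_c=t^{-1}(c)$ and $T\cap\lambda$ are taken scheme-theoretically. As $T\cap\lambda$ is a subscheme of the finite scheme $T_c$, the right-hand map is surjective on global sections. Hence $\cG^\vee\vert_{\ell^+}$ is a subsheaf of a trivial bundle and has no $H^1$, so its summands have degree $0$ or $-1$.
\end{proof}

Let $\Psi\colon D(Y^+)\to D(Y)$ be the equivalence from Proposition~\ref{prop:flop}, or the identity if $Y^+=Y$. It takes all of the bundles in Lemma~\ref{lem:balanced} to bundles. Bundles and maps between them are determined outside codimension two, so $\Psi$ takes the inclusion $\OO(-E^+)\to\OO$ to $\OO(-E)\to\OO$.

\begin{lemma}
\label{lem:vanishing}
The bundles $\cS(E^+)$, $\cG(E^+)$ and $\cG^\vee\otimes\cS$ have no higher direct images on $C$.
\end{lemma}
\begin{proof}
For every $n$, applying $\Psi$ gives
\[
\Ext^*\big(\OO(-E^+),\OO_{E^+}\otimes L^n\big)\cong\Ext^*\big(\OO(-E),\OO_E\otimes L^n\big)=0,
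\]
so $\RD h_*\OO_{E^+}(E^+)=0$. Locally over $C$, the sheaf $\cS\otimes\OO_{E^+}(E^+)$ is a quotient of a sum of copies of $\OO_{E^+}(E^+)$. The fibres of $E^+\to C$ are curves, so this sheaf has no higher direct images. The same holds for $\cS$, and hence for $\cS(E^+)$. The argument applies equally to $\OO(E^+)$.

Dualising \eqref{eqn:G} shows that $\cG(E^+)$ is an extension of $j_*p^*F\otimes\OO(R+E^+)$ by $h^*(t_*F^\vee)^\vee\otimes\OO(E^+)$. The divisor $R+E^+=-\sigma^*K_Q-H$ is pulled back from $Q$, so the first of these sheaves is $j_*p^*$ of a bundle on $T$. Neither sheaf has higher direct images.

Finally, tensor \eqref{eqn:G} with $\cS$. The middle and right-hand terms have no higher direct images, so we need only show that
\[
t_*F^\vee\otimes g_*\cS\longrightarrow t_*(F^\vee\otimes\cS\vert_T)
\]
is surjective. This map is obtained by applying the exact functor $t_*(F^\vee\otimes-)$ to the surjection $t^*g_*\cS\to\cS\vert_T$.
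\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}\one]
By Lemma~\ref{lem:89} we may assume that $d\in\{5,6\}$. Apply $\Psi^\prime=\OO(E)\otimes\Psi$ to \eqref{eqn:mutated}. The first two blocks become $[\OO]$ and $[\OO(E)]$, which generate the same subcategory as $\OO_E(E)\otimes D(C)$ and $[\OO]$. Therefore
\[
D(Y)=\big\langle\OO_E(E)\otimes D(C),\;[\OO],\;\Psi^\prime\Gamma,\;\Psi^\prime\Sigma\big\rangle.
\]
By Orlov's formula for $\pi$, the last three terms generate $\mathbf{L}\pi^*D(X)$. A complex on $X$ whose derived pullback is a bundle is itself a bundle, so
\[
D(X)=\big\langle[\OO],\;\RD\pi_*\Psi^\prime\Gamma,\;\RD\pi_*\Psi^\prime\Sigma\big\rangle
\]
is a decomposition into blocks. These correspond to $[\OO(-E^+)]$, $\Gamma$ and $\Sigma$ under a fully faithful functor that commutes with $-\otimes L$. The decomposition is therefore strong by Lemma~\ref{lem:vanishing}.
\end{proof}

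\section{Del Pezzo fibrations of degree at most four}
In low degree, the third Betti number lies in a residue class that does not contain zero.

\begin{proposition}
\label{prop:congruence}
Let $f\colon X\to\PP^1$ be a del Pezzo fibration of degree $d\leq 4$. There is an integer $a$ such that $b_3(X)$ equals
\[
4a-10,\qquad 8a-12,\qquad 18a-14,\qquad 60a-16
\]
for $d=4,3,2,1$ respectively.
\end{proposition}
\begin{proof}
Let $F$ be the class of a fibre and put $A=-K_{X/\PP^1}$, so that $F^2=0$ and $A^2F=d$. By Theorem~\ref{thm:Mori}, the relative anticanonical algebra embeds $X$ as a complete intersection in the smooth locus of a toric weighted projective bundle over $\PP^1$. Here we use that bundles on $\PP^1$ split, and for $d=2,1$ we use the normal forms $y^2=q_4$ and $y^2=x^3+q_4x+q_6$, which determine $x$ and $y$ locally up to units. Let the fibre coordinates have classes $w_iA+a_iF$ and let the equations have classes $d_jA+e_jF$, where $a_i$ and $e_j$ are integers. Then
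\begin{equation}
\label{eqn:chern}
c(T_X)=(1+2F)\,\frac{\prod_i(1+w_iA)}{\prod_j(1+d_jA)}\Bigg(1+F\sum_i\frac{a_i}{1+w_iA}-F\sum_j\frac{e_j}{1+d_jA}\Bigg).
\end{equation}
Since $c_1(T_X)=A+2F$, we have $\sum a_i=\sum e_j$. Let $a$ be the sum of those $a_i$ with $w_i=1$. For $d=3,4$ we get $\sum e_j=a$. For $d=2$ the normal form forces $(a_y,e_1)=(a,2a)$, and for $d=1$ it forces $(a_x,a_y,e_1)=(2a,3a,6a)$.

The relation $\prod_i(w_iA+a_iF)=0$ on the ambient space gives
\[
A^3=d\Big(\sum_je_j/d_j-\sum_ia_i/w_i\Big)=-2a
\]
in all four cases. Expanding \eqref{eqn:chern}, we find $c_3(T_X)=2(12-d)+\alpha A^3+\beta aA^2F$ with the following coefficients:
\[
\begin{array}{c|rrrr}
d&4&3&2&1\\ \hline
\alpha&-2&-5&-13&-49\\
\beta&-2&-6&-22&-158\\
c_3(T_X)&16-4a&18-8a&20-18a&22-60a
\end{array}
\]
Since $\RD f_*\OO_X=\OO_{\PP^1}$ and $X$ has Picard number two, we have $b_1(X)=0$ and $b_2(X)=2$. Thus $b_3(X)=6-c_3(T_X)$.
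\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}\two]
If $b_3(X)=0$ then $b_1(X)=0$, so $C\cong\PP^1$. None of the four expressions in Proposition~\ref{prop:congruence} vanishes for an integer $a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dP}]
One direction is Lemma~\ref{lem:odd}\one. If $b_3(X)=0$, then $C\cong\PP^1$ and $d\geq 5$. The generic fibre is rational over $\CC(C)$, so $X$ is rational. The curves in the strong decomposition are rational by Lemma~\ref{lem:odd}\two, and Lemma~\ref{lem:strong} provides the collection.
\end{proof}

\section{Conic bundles}
We now turn to a standard conic bundle $f\colon X\to S$ over a rational surface. We reduce the problem to the even Clifford algebra, show that tilting bundles lift to blow-ups of orders, and then treat the minimal surfaces.

\subsection{The Clifford order}
Let $\mathbb{H}$ be a quaternion division algebra over $\CC(S)$ with ramification curve $\Delta$. The residue of $\mathbb{H}$ along a component $\Delta_i$ is a connected double cover $\widetilde{\Delta}_i$ of the normalisation of $\Delta_i$, and these covers determine $\mathbb{H}$ because $S$ is rational \cite{AM}. We say that $\mathbb{H}$ is \emph{standard on $S$} if $\Delta$ is nodal and the covers are branched exactly over the nodes. We use the following facts; see \cite{AM,CI,CIconic}.

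\begin{proposition}
\label{prop:orders}
The even Clifford algebras of the standard conic bundles over $S$ with nonempty discriminant are the maximal orders $\BB$ in the algebras $\mathbb{H}$ that are standard on $S$, and the discriminant is the ramification curve. Over a complete local ring $\Lambda=\CC[[u,v]]$ of $S$, such an order is isomorphic to
\begin{equation}
\label{eqn:local}
M_2(\Lambda),\qquad\begin{pmatrix}\Lambda&\Lambda\\u\Lambda&\Lambda\end{pmatrix},\qquad\Lambda\langle x,y\rangle/(x^2-u,\;y^2-v,\;xy+yx)
\end{equation}
at a point off $\Delta$, a smooth point of $\Delta$ and a node respectively. Any two maximal orders in $\mathbb{H}$ are Morita equivalent.
\end{proposition}

The local forms show that $\BB$ has global dimension two, and that a $\BB$-module is a bundle if and only if it is locally free over $\OO_S$. They also show that $\omega=\mathcal{H}om(\BB,\omega_S)$ is an invertible bimodule with $\omega\otimes_\BB\omega\cong\BB(2K_S+\Delta)$. The Serre functor of $D(S,\BB)$ is $\omega\otimes_\BB-[2]$.

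\begin{lemma}
\label{lem:Clifford}
Let $\BB$ be the even Clifford algebra of $f$. Then $D(S,\BB)$ embeds in $D(X)$, and if $\BB$ has a tilting bundle then so does $X$.
\end{lemma}
\begin{proof}
By \cite[Section~4]{KuzQuadric} we have $D(X)=\langle\Phi D(S,\BB),f^*D(S)\rangle$, where $\Phi=\mathcal{E}\otimes_\BB f^*(-)$ and $\mathcal{E}$ has a resolution of the form \eqref{eqn:spinor}. Let $T$ be a tilting bundle for $\BB$. As in Lemma~\ref{lem:89}, $\Phi(T)$ is a bundle and its dual has no higher direct images on $S$. Choose a tilting bundle $T_S$ on $S$ \cite{HP} and an ample line bundle $L$. Then $\Phi(T)\oplus f^*(T_S\otimes L^n)$ is tilting for $n\gg 0$.
\end{proof}

\subsection{Modules supported on a curve}
Let $\BB$ be as in Proposition~\ref{prop:orders} and let $\gamma\subset S$ be an irreducible curve. For a $\BB$-module $F$ supported on $\gamma$, let $m(F)$ be its length as an $\OO_S$-module at the generic point of $\gamma$. At that point $\BB$ has a unique simple module, and it has length two: the semisimple quotient of $\BB$ is a quadratic field extension of $\CC(\gamma)$ if $\gamma\subseteq\Delta$, and is $M_2(\CC(\gamma))$ otherwise. Thus $m(F)$ is even.

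\begin{lemma}
\label{lem:euler}
For $\BB$-modules $F$ and $F^\prime$ supported on $\gamma$, we have
\begin{enumerate}
\item[\one] $\sum_k(-1)^k\dim\Ext^k_\BB(F,F^\prime)=-\frac14m(F)m(F^\prime)\gamma^2$; and
\item[\two] $\chi(\omega\otimes F)=\chi(F)+m(F)\big(K_S+\frac12\Delta\big)\cdot\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\chi_\BB$ for the Euler form. We claim that $\chi_\BB(P,s)=\frac14\operatorname{rank}(P)\dim(s)$ for a bundle $P$ and a simple module $s$ supported at $z\in S$. The formula holds with $\BB\otimes\OO_z$ in place of $s$, so it suffices to show that all simple modules at $z$ are numerically equivalent. Off $\Delta$ there is only one. For $z\in\Delta_i$ they are one-dimensional, and they belong to the flat family over the connected curve $\widetilde{\Delta}_i$ given by the natural map from $\BB$ to the pushforward of $\OO_{\widetilde{\Delta}_i}$. This proves the claim.

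It follows that $\chi_\BB(F,s)=0$, and $\chi_\BB(s,F^\prime)=0$ by Serre duality. Modulo modules of finite length, the class of $F$ is $m(F)/4$ times that of $\BB/\BB(-\gamma)$. Hence
\[
\chi_\BB(F,F^\prime)=\tfrac14m(F)\big(\chi(F^\prime)-\chi(F^\prime(\gamma))\big),
\]
which is \one. The additive function $\chi(\omega\otimes F)-\chi(F)$ vanishes on modules of finite length, so it is a constant multiple of $m(F)$. The isomorphism $\omega\otimes\omega\cong\BB(2K_S+\Delta)$ determines the constant and gives \two.
\end{proof}

We call $F$ a \emph{line module} on $\gamma$ if it is pure and $m(F)=2$. A nonzero map $F\to F^\prime$ between line modules on $\gamma$ is injective with cokernel of finite length. It can exist only if $\chi(F)\leq\chi(F^\prime)$, and it is an isomorphism if equality holds.

\subsection{Blowing up a point}

\begin{proposition}
\label{prop:blowup}
Suppose that $\mathbb{H}$ is standard on $S$, let $\BB$ be a maximal order, and let $\pi\colon S^\prime\to S$ be the blow-up of a point. Then $\mathbb{H}$ is standard on $S^\prime$, and for a maximal order $\BB^\prime$ on $S^\prime$ the category $D(S,\BB)$ embeds in $D(S^\prime,\BB^\prime)$. If $\BB$ has a tilting bundle, then so does $\BB^\prime$.
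\end{proposition}
\begin{proof}
Let $e$ be the exceptional curve. We enlarge $\pi^*\BB$ along $e$ by setting $\BB^\prime$ equal to
\[
M_2(\OO),\qquad\begin{pmatrix}\OO&\OO\\u\OO(e)&\OO\end{pmatrix},\qquad\OO\oplus\OO x\oplus\OO y\oplus\OO(e)xy
\]
in the three cases of \eqref{eqn:local}. This order again has the local forms \eqref{eqn:local}. It is maximal, and its ramification curve $\Delta^\prime$ is the strict transform of $\Delta$, together with $e$ in the third case. By Morita equivalence it suffices to treat this choice of $\BB^\prime$. Note that $\Delta^\prime\cdot e\leq 1$, so
\begin{equation}
\label{eqn:negative}
\big(K_{S^\prime}+\tfrac12\Delta^\prime\big)\cdot e<0.
\end{equation}
The quotient $\BB^\prime/\pi^*\BB$ is zero or $\OO_e(-1)$, so $\RD\pi_*\BB^\prime=\BB$. The left adjoint $\Pi\colon D(S,\BB)\to D(S^\prime,\BB^\prime)$ of $\RD\pi_*$ is therefore fully faithful.

Let $\mathcal{N}$ be the category of $\BB^\prime$-modules with $\RD\pi_*=0$. The fibres of $\pi$ have dimension at most one, so $\mathcal{N}$ is an abelian category of finite length, and a complex is killed by $\RD\pi_*$ if and only if its cohomology lies in $\mathcal{N}$. Submodules of an object of $\mathcal{N}$ have $\chi\leq 0$, and quotients have $\chi\geq 0$. Let $N$ and $N^\prime$ be simple objects of $\mathcal{N}$. By \eqref{eqn:negative} and Lemma~\ref{lem:euler}\two, every nonzero submodule of $\omega\otimes N$ has $\chi<0$. Thus $\Ext^2(N,N^\prime)=\Hom(N^\prime,\omega\otimes N)^\vee=0$, and Lemma~\ref{lem:euler}\one\ gives
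\[
\dim\Hom(N,N^\prime)-\dim\Ext^1(N,N^\prime)=\tfrac14m(N)m(N^\prime)\geq 1.
\]
It follows that $N\cong N^\prime$ and that $N$ is an exceptional line module. If $\mathcal{N}=0$ then $\Pi$ is an equivalence and there is nothing to prove. Otherwise \eqref{eqn:rotate} gives
\[
D(S^\prime,\BB^\prime)=\big\langle N,\Pi D(S,\BB)\big\rangle=\big\langle\Pi D(S,\BB),G\big\rangle,
\]
where $G=\omega^{-1}\otimes N$ is an exceptional line module on $e$ with $\chi(G)>0$.

Let $G^\prime\subseteq G$ be the submodule generated by $H^0(G)$. It is nonzero, so $G/G^\prime$ has finite length. It is a quotient of a free module, so $H^1(G^\prime)=0$. Hence $H^0(G/G^\prime)=0$, which shows that $G=G^\prime$ and $H^1(G)=0$.

Now let $T$ be a tilting bundle for $\BB$ and put $T^\prime=\Pi(T)$. The functor $\Hom(T,-)$ is exact and faithful on modules of finite length, so $T$ generates $\pi_*G$. Therefore $\Ext^{>0}(T^\prime,G)=0$, and evaluation gives an exact sequence
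\[
0\longrightarrow V\longrightarrow T^\prime\otimes\Hom(T^\prime,G)\longrightarrow G\longrightarrow 0.
\]
The module $V$ is a bundle because $G$ is pure of dimension one. By construction $\Ext^{>0}(T^\prime,V)=0$, and $\Ext^{>0}(V,T^\prime)=0$ because $\Ext^*(G,T^\prime)=0$. For $k>0$ these give
\[
\Ext^k(V,V)\cong\Ext^{k+1}(G,V)\cong\Ext^k(G,G)=0.
\]
Since $T^\prime$ and $V$ generate $G$, the bundle $T^\prime\oplus V$ is tilting.
\end{proof}

\subsection{The minimal surfaces}

\begin{lemma}
\label{lem:plane}
If $\mathbb{H}$ is standard on $\PP^2$ and $\Delta$ is a cubic, then its maximal orders have tilting bundles.
\end{lemma}
\begin{proof}
We first realise $\mathbb{H}$ by a net of conics. If $\Delta$ is smooth, its double cover is defined by a line bundle of order two. This is the cokernel of a symmetric $3\times 3$ matrix of linear forms, and the resulting conic bundle has the given double cover \cite[Chapitre~VI]{Beauville}. If $\Delta$ is singular, the normalisation of each component is $\PP^1$ with two branch points, so $\mathbb{H}$ is determined by $\Delta$. Up to projective equivalence there are three singular nodal cubics, and they are the determinants of
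\[
\begin{pmatrix}x&0&0\\0&y&0\\0&0&z\end{pmatrix},\qquad
\begin{pmatrix}x&z&0\\z&y&0\\0&0&z\end{pmatrix},\qquad
\begin{pmatrix}z&x&y\\x&y&0\\y&0&x\end{pmatrix}.
\]
Each matrix has rank one at every node, so it defines a standard conic bundle.

The net has no base point, since some member would be singular at such a point and the total space would then be singular. For a net without base points, \cite[Theorem~5.5]{KuzQuadric} shows that the Clifford modules $\BB_0=\BB$, $\BB_1$ and $\BB_2=\BB(1)$ form a full exceptional collection in $D(\PP^2,\BB)$. We have $\Ext^*(\BB_i,\BB_j)=H^*(\BB_{j-i})$, where $\BB_0\cong\OO\oplus\OO(-1)^{\oplus 3}$ and $\BB_1\cong\OO^{\oplus 3}\oplus\OO(-1)$ as sheaves. The collection is therefore strong.
\end{proof}

\begin{proposition}
\label{prop:ruled}
Let $S\to\PP^1$ be a $\PP^1$-bundle with fibre $\gamma$. If $\mathbb{H}$ is standard on $S$ and $\Delta\cdot\gamma=2$, then $D(S,\BB)$ has a strong decomposition into two blocks.
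\end{proposition}
\begin{proof}
A pure module with first Chern class $2\gamma$ is a line module on a fibre, so it is stable. Such modules with $\chi=k$ therefore have a projective moduli space $Z_k$ \cite{Simpson}. Let $F\in Z_k$ and $F^\prime\in Z_l$. By Lemma~\ref{lem:euler} we have $\chi_\BB(F,F^\prime)=0$ and $\omega\otimes F\in Z_{k-2}$, so $\Ext^2(F,F^\prime)=0$ for $l\geq k-1$. Hence
\begin{equation}
\label{eqn:ext}
\dim\Hom(F,F^\prime)=\dim\Ext^1(F,F^\prime)\quad\text{for }l\geq k-1.
\end{equation}
This common dimension is one if $F\cong F^\prime$. It is zero if $l=k-1$, or if $l=k$ and $F\not\cong F^\prime$.

\smallskip
\textsc{Step 1: the blocks.} It follows that $Z_k$ is a smooth curve, so it carries a universal family by Tsen's theorem. Let $\Phi_k\colon D(Z_k)\to D(S,\BB)$ be the corresponding functor. It is fully faithful by the criterion of Bondal--Orlov~\cite[Theorem~1.1]{BO}, which we may apply after composing with the embedding of Lemma~\ref{lem:Clifford}. Moreover, the pair $\langle\Phi_k,\Phi_{k+1}\rangle$ is semiorthogonal.

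The support map $Z_k\to\PP^1$ is finite. Indeed, if it contracted a component $Z$, then for $z\in Z$ the objects $\Phi_k\OO_Z$ and $\Phi_k\OO_z$ would be supported on one fibre and have Euler pairing $1$, contrary to Lemma~\ref{lem:euler}\one. The universal family is thus a Cohen--Macaulay sheaf on the surface $Z_k\times_{\PP^1}S$, which is finite over $S$. So $\Phi_k$ takes bundles to bundles, and it is a block.

\smallskip
\textsc{Step 2: vanishing.} Let $\Phi_k^!$ be the right adjoint of $\Phi_k$, and let $F\in Z_{k+1}$. The complex $\Phi_k^!F$ has finite support, and $\Ext^*(\OO_z,\Phi_k^!F)$ lies in degrees $0$ and $1$ for all $z$, so $\Phi_k^!F$ is a sheaf. The kernel of $\Phi_k^!\Phi_{k+1}$ is therefore a sheaf, with support finite over $Z_k$. Hence this functor takes bundles to sheaves, which gives the vanishing required in Definition~\ref{def:strong}.

We claim that $\Phi_k^!F$ has length two. The length equals $\chi_\BB(\Phi_k\OO,F)$, so it is locally constant on $Z_{k+1}$. We may therefore assume that $F$ lies on a fibre that meets $\Delta$ transversally and over which $Z_k$ is unramified. The length is then $\sum_{F^\prime\in Z_k}\dim\Hom(F^\prime,F)$. The projectivisations of these spaces parametrise the submodules of colength one in $F$. By \eqref{eqn:local} there are exactly two such submodules, one for each point of $\Delta$ on the fibre. This proves the claim.

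\smallskip
\textsc{Step 3: generation.} For $F\in Z_{k+1}$, the module $M=\Phi_k\Phi_k^!F$ is an extension of two members of $Z_k$. The counit $M\to F$ induces an isomorphism $\Hom(F^\prime,M)\to\Hom(F^\prime,F)$ for each $F^\prime\in Z_k$. In particular its image contains a member of $Z_k$, so the image is a line module with $\chi\in\{k,k+1\}$. If this value were $k$, the kernel would be a member of $Z_k$ mapping to zero in $F$, which is impossible. Thus $M\to F$ is surjective, with kernel in $Z_{k-1}$.

By induction, $\langle\Phi_0,\Phi_1\rangle$ contains every member of $Z_l$ for $l\geq 0$. A simple module on a fibre $\gamma$ is a quotient of every twist of $\BB\vert_\gamma$, and a sufficiently positive twist is an extension of two line modules with $\chi\geq 2$. The simple module is a quotient of one of these, and the kernel is a line module with $\chi\geq 0$. Hence the admissible subcategory $\langle\Phi_0,\Phi_1\rangle$ contains every simple module, so it is all of $D(S,\BB)$.
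\end{proof}

\subsection{Reduction to an anticanonical discriminant}

\begin{lemma}
\label{lem:reduction}
Let $f\colon X\to S$ be a standard conic bundle over a rational surface with $\Delta\neq\emptyset$ and $b_3(X)=0$. Assume that $\vert 2K_S+\Delta\vert=\emptyset$ or that $-K_S$ is big. Then there is a sequence of blow-downs $S\to\dots\to S_0$ such that $\mathbb{H}$ is standard on each surface, $S_0$ is $\PP^2$ or a Hirzebruch surface, and the ramification curve on $S_0$ is anticanonical.
\end{lemma}
\begin{proof}
Put $M=K_S+\Delta$. The fibres of $f$ have Euler characteristic $3$ over the smooth locus of $\Delta$ and $2$ elsewhere, so $\chi_{\mathrm{top}}(X)=2\chi_{\mathrm{top}}(S)-M\cdot\Delta$. Since $b_1(X)=0$ and $b_2(X)=b_2(S)+1$, this says that $b_3(X)=M\cdot\Delta$. For each component,
\[
M\cdot\Delta_i=2p_a(\Delta_i)-2+\Delta_i\cdot(\Delta-\Delta_i)\geq 0,
\]
because a connected double cover of $\PP^1$ has at least two branch points. Hence $M\cdot\Delta_i=0$ for all $i$. In particular $\chi(\OO_\Delta)=0$, so $h^0(M)=h^0(\omega_\Delta)>0$.

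Suppose that $M\cdot e<0$ for an irreducible curve $e$. Then $e\not\subseteq\Delta$ and $e^2<0$, so $e$ is a $(-1)$-curve disjoint from $\Delta$. Contracting it preserves the properties of $M$ just established, as well as either of the two hypotheses. We may therefore assume that $M$ is nef, in which case $K_S\cdot M=M^2\geq 0$. Suppose that $M\not\sim 0$. Then $-K_S$ is not big, and Riemann--Roch gives
\[
h^0(2K_S+\Delta)=h^0(K_S+M)\geq 1+M^2>0.
\]
This contradicts our assumption, so $\Delta\sim-K_S$.

Now every $(-1)$-curve $e$ has $\Delta\cdot e=1$. Either $e$ meets $\Delta$ transversally at one smooth point, or it is a component that meets the rest of $\Delta$ in two nodes. Its contraction produces a smooth point of the ramification curve in the first case. In the second it produces a node over which the covers of both branches ramify. So $\mathbb{H}$ remains standard and $\Delta$ remains anticanonical, and we continue until the surface is minimal.
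\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \one\ implies \two, and \two\ implies \three\ by Lemma~\ref{lem:odd}. Assume that $b_3(X)=0$. If $\dim S=0$ we apply \cite[Theorem~1.2]{Bakhtary}, and if $\dim S=1$ we apply Corollary~\ref{cor:dP}.

Let $\dim S=2$. The surface $S$ is rational because $X$ is rationally connected. By Lemma~\ref{lem:Clifford} it suffices to find a tilting bundle for $\BB$. If $\Delta=\emptyset$, then $\BB$ is Morita equivalent to $\OO_S$ and we use \cite{HP}. Otherwise, let $\BB^\circ$ be a maximal order on the surface $S_0$ of Lemma~\ref{lem:reduction}. By Proposition~\ref{prop:blowup} it suffices to find a tilting bundle for $\BB^\circ$, and $D(S_0,\BB^\circ)$ embeds in $D(X)$. If $S_0=\PP^2$ we apply Lemma~\ref{lem:plane}. If $S_0$ is a Hirzebruch surface, Proposition~\ref{prop:ruled} gives a strong decomposition. Its curves are rational by Lemma~\ref{lem:odd}\two, so Lemma~\ref{lem:strong} completes the proof.
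\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
Let $X^\prime$ be a rational threefold with $b_3(X^\prime)=0$, obtained by blow-ups along smooth centres from a Mori fibre space $X$. Blowing up a curve of genus $g$ adds $2g$ to $b_3$. So $b_3(X)=0$, and every centre is a union of points and rational curves. If $X$ is a conic bundle, then $-K_S$ is big when $b_2(X)\leq 10$, while Shokurov's conjecture gives $\vert 2K_S+\Delta\vert=\emptyset$ in general. Thus $X$ has a tilting bundle by Theorem~\ref{thm:main}. Finally, a blow-up has a tilting bundle whenever the ambient variety and the smooth centre have one \cite[Theorem~1.1]{Bakhtary}.
\end{proof}

\end{document}
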